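\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{Div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\begin{document}

\par\noindent{\LARGE\bf First-order conservation laws of three-dimensional anisotropic elastostatics\par}

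\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
The first-order conservation laws of three-dimensional homogeneous linear elastostatics are classified for all strongly elliptic materials, with no assumption of material symmetry.
This extends the classifications of Olver for isotropic and of Hatfield for transversely isotropic materials.
There are eleven cases, governed by the complex points where the acoustic tensor has rank at most one.
If these points are finite in number and the equations do not decouple, then there are at most eight of them, and the number of additional integrals of $J$-type is their failure to impose independent conditions on conics.
We also determine all materials with integrals of $L$-type, some of which have no rotational symmetry.
For a generic material, and for every cubic crystal outside three hyperplanes in the space of moduli, the $J$-integrals, the $M$-integral and Betti reciprocity form a complete list.
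}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Path-independent integrals are basic tools in fracture mechanics and in the theory of defects.
They arise from conservation laws of the equilibrium equations.
For a homogeneous linearly elastic body in three dimensions, these equations are
\begin{equation}\label{eq:system}
Q(\p)u=0,\qquad Q_{ab}(\xi)=c_{aibj}\xi_i\xi_j,
\end{equation}
where $u=u(x)\in\R^3$ is the displacement, $\p=(\p_1,\p_2,\p_3)$, and repeated tensor indices are summed.
We assume only that the \emph{acoustic tensor} $Q(\xi)$ is symmetric and is positive definite for real $\xi\ne0$, which is the condition of strong ellipticity.
A first-order conservation law is a relation $\Div T=0$, with $T=T(x,u,\nabla u)$, that holds for all solutions of~\eqref{eq:system}.

Every material admits the Betti reciprocity relations, the three $J$-integrals of Eshelby and Rice~\cite{Eshelby,Rice}, which come from translations, and the $M$-integral, which comes from scaling.
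Rotational symmetries of the material give $L$-integrals.
The $J$-, $L$- and $M$-integrals were derived from Noether's theorem by Knowles and Sternberg~\cite{KS}; see~\cite{GT} for a recent account.
Olver~\cite{Olver1,Olver2} showed that generalized symmetries produce further first-order laws and found all of them for isotropic materials.
He then solved the planar anisotropic problem~\cite{Olver3}.
Hatfield classified the laws for displacements depending on two coordinates, in the Stroh formalism~\cite{Hatfield96}, and the laws of three-dimensional transversely isotropic materials~\cite{Hatfield97}.
Laws depending only on $\nabla u$ were computed for one linearized three-dimensional system in~\cite{Robinson}.

The anisotropic classifications, which are surveyed in~\cite{HO}, rely on canonical forms of the moduli or on a large material symmetry group.
To our knowledge, the general three-dimensional problem has remained open, even for orthotropic or cubic materials.

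Here we solve it for all strongly elliptic materials (Theorem~\ref{thm:main}).
We replace canonical forms by the module presented by the matrix~$Q$.
This module is supported on the plane sextic $\det Q=0$.
Apart from an explicit list of degenerate materials, the laws of $J$-type are its endomorphisms of degree one, and the laws of $L$- and $M$-type are derivations of its endomorphism ring.
Strong ellipticity then leaves very few possibilities.
The link between symmetric matrices, self-dual sheaves and conductors is classical~\cite{Beauville,KU}, and positive matrices of quadratic forms were studied in this way in~\cite{BK}.
From the algebraic method of group classification, see e.g.~\cite{OBP}, we take the technique of working in a wider class that is closed under equivalence transformations and of bounding invariant integers before separating cases.

Section~\ref{sec:det} reduces the problem to algebraic determining equations.
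The module and its endomorphism ring are studied in Section~\ref{sec:curve}.
Sections~\ref{sec:J} and~\ref{sec:L} treat the translational and rotational laws of regular materials, and Section~\ref{sec:ell} treats the only degenerate family whose equations do not decouple.
The classification is stated and completed in Section~\ref{sec:class} and is applied to particular materials in Section~\ref{sec:examples}.

\section{Equivalence transformations and determining equations}\label{sec:det}

A \emph{symbol of size} $m\leqslant3$ is a symmetric $m\times m$ matrix $Q$ of real quadratic forms in $\xi=(\xi_1,\xi_2,\xi_3)$ that is positive definite for real $\xi\ne0$.
We do not impose the minor symmetries of the elasticity tensor.
The class is therefore preserved by the equivalence transformations $Q(\xi)\mapsto U^\T Q(V\xi)U$ with constant invertible $U$ and $V$, which are induced by linear changes of $u$ and~$x$.

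A symbol \emph{splits} if it is equivalent to a block-diagonal one.
It is \emph{axially symmetric} if $Q(e^{sD}\xi)=e^{sB^\T}Q(\xi)e^{sB}$ for all $s\in\R$, where $B$ and $D$ are real matrices and $D\ne0$ is similar to a skew-symmetric matrix.

Put $f=\det Q$.
The \emph{characteristic curve} $\Gamma=\{f=0\}\subset\PP^2$ has no real points.
Its components are always taken over~$\C$, and ``real'' means invariant under conjugation.
The degree of a morphism from a curve to $\PP^n$ is the degree of the pullback of $\OO(1)$.

\begin{lemma}\label{lem:basic}
\textup{(i)} The form $f$ has no complex factor of odd degree.
Hence nonreal components of~$\Gamma$ form a pair of conjugate conics, and multiple components are real conics.

\textup{(ii)} A real morphism from the normalization of a real component to $\PP^n$ has even degree.

\textup{(iii)} A symbol of size $m\geqslant2$ splits if $Qe=qe'$ for a quadratic form $q$ and constant real vectors $e\ne0$ and~$e'$.
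It also splits if $QB$ is symmetric for a nonscalar constant real matrix~$B$.
\end{lemma}

\begin{proof}
(i) The real and imaginary parts of a form of odd degree have a common zero on the unit sphere by the Borsuk--Ulam theorem.
(ii) A real hyperplane section consists of conjugate pairs of points.
(iii) In the first case $e\cdot e'\ne0$, and $e'^\perp$ is the $Q(\xi)$-orthogonal complement of~$e$ for every real $\xi\neq0$.
In the second case $B$ is self-adjoint for every $Q(\xi)$, and its eigenspaces give the splitting.
\end{proof}

Let $S=\R[\xi_1,\xi_2,\xi_3]$.
The constant-coefficient linear differential expressions in $u$, taken modulo~\eqref{eq:system}, form the graded module
\[
M=S^{1\times m}/S^{1\times m}Q,\qquad \dim M_n=m(2n+1).
\]
It has a free resolution of length one and is thus Cohen--Macaulay.
The space $M_n$ is dual to the space of homogeneous polynomial solutions of degree~$n$.

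The system~\eqref{eq:system} can be put into Kovalevskaya form.
Its conservation laws modulo trivial ones therefore correspond bijectively to their characteristics $\lambda$, defined by $\Div T=\lambda\cdot Q(\p)u$, modulo characteristics vanishing on solutions~\cite[Theorem~4.26]{OlverBook}.
If $T$ is of first order, then $\Div T$ is affine in second derivatives, and so $\lambda=\lambda(x,u,\nabla u)$.
Such a characteristic vanishes on all solutions only if it is zero.
We classify all smooth characteristics of this form, with $x$ ranging over a convex domain.

\begin{proposition}\label{pro:linear}
The first-order characteristics are the expressions $\lambda=\phi(x)+Pu$, where $Q(\p)\phi=0$ and $P$ is a matrix differential operator of order at most one such that
\begin{equation}\label{eq:P}
Q(\p)P+P^\dagger Q(\p)=0.
\end{equation}
Here $P^\dagger$ is the formal adjoint. The coefficients of every such $P$ are polynomials.
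\end{proposition}

\begin{proof}
A function $\lambda$ is a characteristic if and only if the Euler operator annihilates $\lambda\cdot Q(\p)u$.
On solutions this gives $Q(\mathrm D)\lambda=0$, and hence $f(\mathrm D)\lambda=0$, where $\mathrm D$ denotes total derivatives.
Differentiate twice at an affine function~$u$ in the directions of two solutions.
Each component of the second derivative of~$\lambda$ becomes an element $\beta$ of $C^\infty\otimes M\otimes_\R M$ with $f(\p_x+\xi+\eta)\beta=0$, where $\xi$ and $\eta$ act on the two copies of~$M$.
The part of $\beta$ of top degree is then annihilated by $f(\xi+\eta)$.

The module $M\otimes_\R M$ has a free resolution of length two.
Its associated varieties over $\C$ are therefore the products $W\times W'$ of components of the cone $f=0$.
If $f(\xi+\eta)$ vanished on $W\times W'$, the closure of $W+W'$ would be an irreducible surface containing both $W$ and~$W'$.
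Then $W+W=W$, so $W$ would be a plane, contrary to Lemma~\ref{lem:basic}.
Thus $\beta=0$.
Since $M$ has no relations of degree less than two, $\lambda$ is affine in $(u,\nabla u)$.
For $\lambda=\phi+Pu$ the Euler operator gives the stated conditions.

The identity~\eqref{eq:P} is a linear system with constant coefficients for the coefficients of~$P$.
If $e^{\zeta\cdot x}P_0(\p)$ is a complex solution with $\zeta\ne0$, then $f(\xi+\zeta)$ annihilates the rows of $P_0(\xi)$ in $M\otimes\C$.
The polynomials $f(\xi+\zeta)$ and $f(\xi)$ are coprime, because an irreducible cone with two vertices is a plane.
Hence $P_0=0$.
The maximal minors of the symbol of this system thus have no common zero except possibly the origin.
As differential operators they annihilate the coefficients of~$P$, which are therefore polynomials by the Nullstellensatz.
\end{proof}

The characteristics $\phi$ give the Betti reciprocity relations.
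By homogeneity, the solution space of~\eqref{eq:P} is $\bigoplus_{\nu\geqslant0}\cc_\nu$.
Here $\cc_\nu$ consists of the solutions $P=A^k(x)\p_k+A^0(x)$ with $A^k$ homogeneous of degree~$\nu$ for $k=1,2,3$ and $A^0$ homogeneous of degree $\nu-1$.
The integers $n_\nu=\dim\cc_\nu$ are invariant under equivalence.
Commutators with the $\p_j$ map $\cc_{\nu+1}$ into $\cc_\nu$, and
\begin{equation}\label{eq:prol}
\cc_\nu=0\quad\text{implies}\quad\cc_{\nu+1}=0\qquad(\nu\geqslant1).
\end{equation}

Let a comma denote differentiation in $\xi$.
Expanding~\eqref{eq:P} shows that $\cc_0$ consists of the operators $A(\p)$, where $A$ is a matrix of linear forms with
\begin{equation}\label{eq:c0}
QA=A^\T Q,
\end{equation}
and that $\cc_1$ consists of the operators $u\mapsto A_i(\p)(x_iu)-Bu$, where $B$ is constant and
\begin{equation}\label{eq:c1}
A_i\in\cc_0,\qquad (QA_i)_{,i}=QB+B^\T Q .
\end{equation}
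The solutions $A=\xi_i\one$ give the $J$-integrals.
The solution $A_i=\xi_i\one$, $B=\frac52\one$ gives the $M$-integral, with characteristic $x_i\p_iu+\frac12u$.

\begin{remark}
Each of these laws has a conserved vector of first order.
Write $Q=Q^{ij}\xi_i\xi_j$ with $Q^{ij}=Q^{ji}$, and let $N_\pm^{k,ij}$ be the symmetric and skew-symmetric parts of the matrix $(A^k)^\T Q^{ij}$.
By~\eqref{eq:P} the cyclic sum of $N_-^{k,ij}$ vanishes.
With $u_j=\p_ju$, put
\[
T^i=\tfrac12u_k^\T\big(N_+^{k,ij}+N_+^{j,ik}-N_+^{i,jk}+\tfrac23N_-^{k,ij}-\tfrac23N_-^{j,ik}\big)u_j+(A^0u+\phi)^\T Q^{ij}u_j.
\]
Then $\lambda\cdot Q(\p)u-\Div T$ is a first-order null Lagrangian, and hence the divergence of a first-order vector.
\end{remark}

\section{Characteristic curve and endomorphism ring}\label{sec:curve}

Let $m\in\{2,3\}$.
Denote by $I\subset S$ the ideal generated by the entries of $\adj Q$, and by $Z\subset\Gamma$ the scheme it defines.
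For $m=3$ this is the locus where $Q$ has rank at most one.

\begin{definition}
A symbol is \emph{regular} if it does not split and $Z$ is finite or empty.
We then write $z$ for the length of~$Z$ over $\C$.
\end{definition}

The curve $\Gamma$ of a regular symbol may be reducible or nonreduced.

\begin{lemma}\label{lem:degenerate}
If $Q$ neither splits nor is regular, then $m=3$ and, up to equivalence,
\begin{equation}\label{eq:ell}
\pm Q=g(\xi)\one+\xi\xi^\T,\qquad g=g_1\xi_1^2+g_2\xi_2^2+g_3\xi_3^2,
\end{equation}
where either all $g_i>0$ or all $g_i<-1$.
\end{lemma}

\begin{proof}
The scheme $Z$ contains a component $\{q=0\}$ of $\Gamma$.
Along it $Q$ has corank at least two, so $q^2$ divides $f$ and we may take $q$ to be a positive quadratic form.
If $Q\equiv0\bmod q$, then $Q$ splits.
Hence $m=3$ and $Q=hvv^\T$ on this conic, where $v$ is a vector of coprime binary forms of degree~$\kappa$ and $\deg h=4-2\kappa$.
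By Lemma~\ref{lem:basic}(ii), $\kappa$ is even.
If $\kappa=0$, the kernel is constant and $Q$ splits.

Thus $v$ is the restriction of a linear vector, and by reality $Q=qQ_0\pm(N\xi)(N\xi)^\T$ with constant real matrices $Q_0$ and~$N$.
A nonzero vector in $\ker N^\T$ would split~$Q$.
Every real vector is orthogonal to some $N\xi$ with $\xi\ne0$, so $Q_0$ is positive definite.
We set $Q_0=N=\one$ by equivalence and diagonalize $g=\pm q$ by a simultaneous rotation of $x$ and~$u$.
The eigenvalues $g$ and $g+|\xi|^2$ of the right-hand side of~\eqref{eq:ell} must have the same sign.
\end{proof}

We call the symbols~\eqref{eq:ell} \emph{ellipsoidal}.
Until the end of Section~\ref{sec:L}, the symbol $Q$ is regular.
Put $O=S/(f)$, $\bar I=I/(f)$ and $R=\operatorname{End}_SM$.

\begin{lemma}\label{lem:R}
The ring $R$ is the subring $(O:\bar I)$ of the total ring of fractions of~$O$. Moreover, $R\bar I=\bar I$ and
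\begin{equation}\label{eq:Rn}
\dim R_n-\dim O_n=h^1\big(\PP^2,\mathcal I_Z(2m-3-n)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q\adj Q=f\one$, right multiplication by $\adj Q$ identifies $M$ with the kernel of right multiplication by $Q$ on $O^{1\times m}$.
As $Z$ is finite, $M$ is free of rank one over $O$ at the generic points.
An endomorphism is thus multiplication by a fraction~$r$, and $r$ preserves this kernel if and only if the entries of $r\adj Q$ lie in~$O$.
In that case they lie in $\bar I$, because the kernel is generated by the rows of $\adj Q$.
Applying $\operatorname{Hom}_O(-,O)$ to $0\to\bar I\to O\to S/I\to0$ gives
\[
R/O\cong\operatorname{Ext}^1_O(S/I,O)\cong\operatorname{Ext}^2_S(S/I,S)(-2m).
\]
By graded local duality~\cite[Section~3.6]{BH}, the part of degree $n$ is dual to $H^1_{\mathfrak m}(S/I)_{2m-3-n}=H^1(\mathcal I_Z(2m-3-n))$, where $\mathfrak m=(\xi_1,\xi_2,\xi_3)$.
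\end{proof}

In particular, $R$ is commutative.
The curve $X=\operatorname{Proj}(R\otimes\C)$ maps finitely to $\Gamma$, isomorphically outside $Z$, and $\OO_X/\OO_\Gamma$ has length~$z$.
Let $F$ be the sheaf on $X$ associated with~$M$.
As $M$ has depth two, $M_n\otimes\C=H^0(X,F(n))$.

Let $\dd$ be the Lie algebra of degree-zero derivations $\delta$ of $R$ that have a \emph{lift}, that is, a degree-zero linear map $\hat\delta\colon M\to M$ with $[\hat\delta,r]=\delta r$ for all $r\in R$.
Since $R$ is commutative, any degree-zero linear map with $[\hat\delta,\xi_i]\in R$ for all $i$ is such a lift.
The algebra $\dd$ contains the Euler derivation $\varepsilon$, which multiplies $R_n$ by~$n$.

\begin{proposition}\label{pro:dictionary}
We have $R_0=\R$, $\cc_0=R_1$ and $\cc_1\cong\dd$, where $A_i=\delta\xi_i$.
\end{proposition}

\begin{proof}
An element of $R$ of degree at most one is right multiplication by a unique matrix $A$ such that $QA=A'Q$ for some polynomial matrix $A'$.
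By Lemma~\ref{lem:R}, $hA=h'\one+CQ$ with forms $h$ and $h'$, where $h$ is coprime to~$f$.
Then $hA'=h'\one+QC$, and so $h(A-A'^\T)=(C-C^\T)Q$.
The rows of $A-A'^\T$ therefore vanish in~$M$, which gives $A'=A^\T$.
This proves the first two claims, in view of Lemma~\ref{lem:basic}(iii).

Given a solution of~\eqref{eq:c1}, put $B_0=A_{i,i}-B$ and $\hat\delta v=v_{,i}A_i+vB_0$ for $v\in S^{1\times m}$.
The equation~\eqref{eq:c1} reads $Q_{,i}A_i+QB_0=B^\T Q$, so $\hat\delta$ descends to~$M$, and $[\hat\delta,\xi_i]=A_i$.
If all $A_i$ vanish, then $B\in R_0$ is scalar and hence zero.
Conversely, every lift has this form, with $Q_{,i}A_i+QB_0=B'Q$ for some~$B'$.
Then $(QA_i)_{,i}=Q(A_{i,i}-B_0)+B'Q$, and symmetrization gives~\eqref{eq:c1}.
Finally, a derivation of $R$ is determined by its restriction to~$O$.
\end{proof}

\section{Translational conservation laws}\label{sec:J}

Let the component $\Gamma_i$ of $\Gamma$ have degree $d_i$, multiplicity $\mu_i$ and normalization~$Y_i$.
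The kernel of $Q$ defines the \emph{polarization map} $a\colon Y_i\to\PP^{m-1}$.
Denote its degree by~$k_i$.
This is also the degree of the pullback of $F$ to $Y_i$ modulo torsion.
On $Y_i$ we have $\adj Q=haa^\T$ for a scalar section $h$, so
\begin{equation}\label{eq:pullback}
\text{$I$ pulls back to the ideal of a divisor of degree $2(m-1)d_i-2k_i$ on $Y_i$.}
\end{equation}

\begin{lemma}\label{lem:k}
\textup{(i)} We have $k_i\geqslant1$, and $k_i$ is even if $\Gamma_i$ is real. If $d_i=6$, then $k_i\geqslant4$.

\textup{(ii)} The integer $z$ is even, and $z\leqslant2m(m-1)-\sum_i\mu_ik_i$.

\textup{(iii)} Let $\Gamma$ be reduced and let $\Gamma_i$ be a conic.
The sections of $\OO_X$ that vanish on all other components form a line bundle $K_i$ of degree $-2k_i$ on~$\Gamma_i$.
\end{lemma}

\begin{proof}
(i) If $k_i=0$, then $Qe$ vanishes on $\Gamma_i$ for a constant complex vector $e\ne0$.
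Hence $\Gamma_i$ is a conic $\{q=0\}$ and $Qe=qe'$.
Since $\bar e^\T Qe$ is positive, $q$ can be taken real.
Taking real and imaginary parts shows that $Q$ splits, a contradiction.
The parity follows from Lemma~\ref{lem:basic}(ii).

If $d_i=6$ and $k_i=2$, the image of the polarization map is a real line or a real conic isomorphic to~$Y_i$, which has no real points.
In both cases $a^\T Ga=0$ for a nonzero positive semidefinite matrix~$G$.
The quartic $\tr(G\adj Q)$ then vanishes on an irreducible sextic and is zero.
This is impossible, since it is positive for real $\xi\ne0$.

(ii) The points of $Z$ come in conjugate pairs.
At a point of $Z$, a generic element $h$ of $\bar I$ generates the pullback of $\bar I$ on every branch.
Locally $h\OO_\Gamma\subset h\OO_X\subset\bar I\subset\OO_\Gamma$ by Lemma~\ref{lem:R}.
The local intersection number of $h$ with $\Gamma$ is therefore at least the sum of the local lengths of $\OO_X/\OO_\Gamma$ and~$\OO_Z$.
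Summing over the points and using~\eqref{eq:pullback} gives $\sum_i\mu_i(2(m-1)d_i-2k_i)\geqslant2z$, and $\sum_i\mu_id_i=2m$.

(iii) The sections of $\OO_\Gamma$ that vanish on the other components form the bundle $\OO_{\Gamma_i}(2-2m)$ of degree $-4(m-1)$.
By Lemma~\ref{lem:R}, $K_i$ consists of the functions that multiply $I\OO_{\Gamma_i}$ into this bundle. Now use~\eqref{eq:pullback}.
\end{proof}

\begin{proposition}\label{pro:n0}
If $m=2$, then $(z,n_0)$ is $(0,3)$ or $(2,4)$.
In the second case $\Gamma$ is an irreducible quartic or a pair of conjugate conics with $k=(1,1)$.

If $m=3$, then $z\leqslant8$ and
\[
n_0=3+h^1(\mathcal I_Z(2))=
\begin{cases}
5&\text{if $z=8$,}\\
4&\text{if $z=6$ and $Z$ lies on a conic,}\\
3&\text{otherwise.}
\end{cases}
\]
For $z=8$ the curve $\Gamma$ is an irreducible sextic with $k=4$, the union of a quartic and a conic with $k=(2,2)$, or the union of a real conic and two conjugate conics with $k=(2,1,1)$.
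\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:basic}(i) and~\ref{lem:k}(i), $\sum_i\mu_ik_i\geqslant2(m-1)$, with equality only for the listed curves.
Lemma~\ref{lem:k}(ii) then bounds~$z$, and~\eqref{eq:Rn} settles the case $m=2$.
For $m=3$ it gives $n_0=z-3+h^0$, where $h^0$ is the dimension of the space of quadratic forms vanishing on~$Z$.
For $z\leqslant2$ we have $h^0=6-z$.

A line $l$ meets $Z$ in length at most four, since $I$ is generated by quartics.
If this length is four, then $\adj Q|_l$, and hence $Q|_l$, is a binary form times a constant matrix.
Then $Q$ vanishes at a point of~$l$.
There $I$ lies in the square of the maximal ideal, so $Z\not\subset l$.
Thus $Z$ lies on no line if $z\geqslant4$.

Suppose that $z\geqslant4$ and $h^0\geqslant2$.
If the conics through $Z$ have no common component, then $z=4$ and $Z$ is a complete intersection, so $h^0=2$.
Otherwise they share a line $l$.
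The residual scheme of $Z$ with respect to $l$ is nonempty, has length at least $z-4$, and lies on $h^0$ independent lines.
Again $z=4$ and $h^0=2$.
This settles $z=4$ and $z=6$.

By~\eqref{eq:pullback}, a conic through $Z$ contains each $\Gamma_i$ with $k_i<d_i$.
For $z=8$ these components have total degree at least four, so $h^0=0$.
\end{proof}

\section{Rotational conservation laws}\label{sec:L}

Put $\ell=\dim\dd-1=n_1-1$.
We compute $\ell$ in each case of Proposition~\ref{pro:n0}.
At the same time we verify the following property:
\begin{equation}\label{eq:K}
\text{no nonzero $\delta\in\dd$ annihilates a two-dimensional subspace of $S_1$.}
\end{equation}

\begin{lemma}\label{lem:L3}
If $n_0=3$, then~\eqref{eq:K} holds and $\ell\leqslant1$, with equality if and only if $Q$ is axially symmetric.
\end{lemma}

\begin{proof}
Here $A_i=(D\xi)_i\one$ for a constant matrix~$D$.
After a scalar shift of~$B$, the equation~\eqref{eq:c1} becomes $(D\xi)_iQ_{,i}=QB+B^\T Q$, and $B$ is determined by~$D$.
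Modulo $\varepsilon$ we may assume that $\tr B=0$, so that $e^{sD}$ preserves~$f$.
Since $f$ is positive, these matrices $D$ form a subalgebra of $\mathfrak{so}(3)$ in suitable coordinates.
This gives~\eqref{eq:K}.
If the subalgebra were all of $\mathfrak{so}(3)$, it would act on $\R^m$ by the trivial or the standard representation.
Then $Q$ would be $|\xi|^2$ times a constant matrix, or be equivalent to $\alpha|\xi|^2\one+\beta\xi\xi^\T$.
Neither is regular.
\end{proof}

\begin{lemma}\label{lem:L4}
Let $m=3$ and $n_0=4$, and choose a nonscalar $A\in\cc_0$.
There are a quadratic form $p$ in $y=(\xi,t)\in\R^4$, unique up to a factor, and a constant invertible matrix $C$ such that
\begin{equation}\label{eq:model}
Q=C^{-1}p(\xi,A(\xi))\quad\text{and the matrix}\quad\mathcal A(y)=C^{-1}(t\one-A(\xi))\quad\text{is symmetric.}
\end{equation}
Property~\eqref{eq:K} holds and $\ell\leqslant1$.
Moreover, $\ell=1$ if and only if a real linear change of~$y$ and a constant real congruence of $\mathcal A$ give
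\begin{equation}\label{eq:nf4}
\mathcal A=\begin{pmatrix}y_3&0&y_1\\0&y_3&y_2\\y_1&y_2&l(y_3,y_4)\end{pmatrix},\qquad p=\alpha(y_1^2+y_2^2)+s(y_3,y_4),
\end{equation}
with a constant $\alpha$, a linear form $l$ and a quadratic form $s$.
\end{lemma}

\begin{proof}
\textbf{No element of $\cc_0$ has rank one.}
Such an element is $ve^\T$ or $ev^\T$ with $v$ linear and $e$ constant.
In the first case~\eqref{eq:c0} gives $Qv=he$ for a form $h$.
Then $v^\T Qv$ vanishes where $e\cdot v=0$, so $v$ vanishes on a real plane and has constant direction.
In the second case $Qe$ is parallel to~$v$.
Unless $v$ has constant direction, this forces $Qe=lv$ with a linear form $l$, which contradicts positivity.
So in both cases $Q$ maps a constant vector to a vector of constant direction, and $Q$ splits.

\smallskip\noindent\textbf{The quadratic relation.}
Since $z=6$ and $Z$ lies on no line, \eqref{eq:Rn} gives $\dim R_2=9<10$.
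Hence $p(\xi,A)=CQ$ for a nonzero quadratic form $p=ct^2+l(\xi)t+g(\xi)$ and a constant matrix~$C$.
The matrix $QCQ=Qp(\xi,A)$ is symmetric, and so is~$C$.
As $A$ commutes with $CQ$, we also have $AC=CA^\T$.
Thus the image $W$ of $C$ is $A$-invariant.

We show that $C$ is invertible.
We use the fact that a real $2\times2$ matrix of linear forms in three variables is singular at some real $\xi\ne0$, because its first column vanishes at such a point.

If $C=0$, the minimal polynomial of $A$ over $\R(\xi)$ is quadratic.
As $A$ has size three, the eigenvalues are linear forms, and subtracting one of them from $A$ leaves a matrix of rank one, which is excluded.

If $W=\R e$, subtract a scalar linear form from $A$ so that $Ae=0$.
Then $ge=CQe$ shows that $g$ is definite.
The matrix $A'$ induced on $\R^3/W$ satisfies $p(\xi,A')=0$.
It is not scalar, since otherwise $A$ minus a scalar would have rank at most one.
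Hence $g=c\det A'$, which has a real zero, a contradiction.

If $\dim W=2$, arrange in the same way that $A$ induces zero on $\R^3/W$. Then $g=0$.
For real $\xi\ne0$ the map $CQ|_W$ is injective, because $CQw=0$ implies $w^\T Qw=0$ for $w\in W$.
But this map has the factor $A|_W$, which is singular somewhere.

Therefore $C$ is invertible for every nonzero relation~$p$.
A real pencil of $3\times3$ matrices has a singular member, so $p$ is unique up to a factor.
This proves~\eqref{eq:model}.

Put $\chi=\det\mathcal A$.
A common zero $y\ne0$ of $p$ and $\chi$ has $\xi\ne0$ and $f(\xi)=0$.
So $p$ and $\chi$ have neither a common real point nor a common complex line in $\PP^3$.
Since $\chi$ has odd degree, the quadric $p=0$ contains no real line.
Hence $\pm p$ has signature $(4,0)$, $(3,1)$ or $(3,0)$.

\smallskip\noindent\textbf{The algebra $\dd$.}
By~\eqref{eq:model}, $M$ is the quotient of $\R[y]^{1\times3}$ by the rows of $\mathcal A$ and the multiples of~$p$.
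An element $\delta\in\dd$ acts linearly on $R_1=\langle\xi_1,\xi_2,\xi_3,t\rangle$.
It satisfies $\delta p\in\R p$, and its lift gives $\delta\mathcal A=B_1\mathcal A+\mathcal AB_2$ with constant $B_1$ and $B_2$.
Conversely, these conditions define the lift $v\mapsto\delta v-vB_2$.
After symmetrization we get $\dd=\R\varepsilon\oplus\mathfrak k$, where
\[
\mathfrak k=\{(\delta,B)\mid\delta p=0,\ \delta\mathcal A=B^\T\mathcal A+\mathcal AB\}.
\]
Here $\delta$ determines $B$, because $R_0=\R$.

Call a real matrix elliptic if it is semisimple with imaginary eigenvalues.
We claim that $\delta$ is elliptic for $(\delta,B)\in\mathfrak k$.
Write $\delta\chi=3\sigma\chi$.
For signature $(4,0)$ the claim is clear.
For signature $(3,1)$, $|\chi(y)|$ is comparable to $|y|^3$ on the real cone $p=0$, which spans $\R^4$.
Hence the group $e^{s(\delta-\sigma)}$ is bounded, and $\tr\delta=0$ gives $\sigma=0$.

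For signature $(3,0)$, choose coordinates with $\pm p=y_1^2+y_2^2+y_3^2$ and $\chi=y_4^3+\chi_2y_4+\chi_3$, where $\chi_2$ and $\chi_3$ do not involve~$y_4$.
Then $\delta$ is skew-symmetric on $\langle y_1,y_2,y_3\rangle$, $\delta y_4=\sigma y_4$ and $\delta\chi_j=j\sigma\chi_j$.
If $\sigma\ne0$, then $\chi_2=\chi_3=0$.
The $Q(\xi)$-self-adjoint matrix $A(\xi)$ would then have a single eigenvalue and be scalar.
This proves the claim.
Since $\mathfrak k$ is algebraic, it is closed under the real Jordan decomposition, and so $B$ is elliptic as well.

The entries of $\mathcal A$ span a space of dimension at least three.
Otherwise $A=l_1\one+l_2A_0$ with linear forms $l_1,l_2$ and $A_0\in R_0$, and $A$ would be scalar.
A nonzero elliptic $\delta$ has kernel of dimension at most two, so $B\ne0$ for $\delta\ne0$.
Thus $\mathfrak k$ embeds in $\mathfrak{gl}(3,\R)$ with negative definite trace form, and is conjugate to a subalgebra of $\mathfrak{so}(3)$.
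It is not all of $\mathfrak{so}(3)$, since the symmetric square of $\R^3$ has no quotient representation of dimension three or four.
Hence $\ell\leqslant1$.

\smallskip\noindent\textbf{The normal form.}
Let $\ell=1$.
By a congruence and a rescaling, let $B$ generate the rotations of the first two coordinates.
The forms $\psi_1=\mathcal A_{13}+i\mathcal A_{23}$ and $\psi_2=\mathcal A_{11}-\mathcal A_{22}+2i\mathcal A_{12}$ then satisfy $\delta\psi_j=ij\psi_j$, while $\mathcal A_{11}+\mathcal A_{22}$ and $\mathcal A_{33}$ are invariant.
We have $\psi_1\ne0$, since $Q$ does not split.
If $\psi_2\ne0$, then $\psi_1,\psi_2,\bar\psi_1,\bar\psi_2$ are coordinates, and the invariant forms $p$ and $\chi$ both vanish on the line $\psi_1=\psi_2=0$, which is impossible.
So $\psi_2=0$, and $\mathcal A_{11}\ne0$ because $\chi\ne0$.
Taking $y_1+iy_2=\psi_1$, $y_3=\mathcal A_{11}$ and another invariant $y_4$ gives~\eqref{eq:nf4}.
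Conversely, \eqref{eq:nf4} is invariant under rotations.

Finally, a nonzero $\delta\in\dd$ with nontrivial kernel in $R_1$ lies in $\mathfrak k$ and has the kernel $\langle y_3,y_4\rangle$.
If this plane lay in $S_1$, the common zero $(1,i,0,0)$ of $p$ and $\chi$ would project to a real point of~$\Gamma$.
This proves~\eqref{eq:K}.
\end{proof}

\begin{lemma}\label{lem:L5}
In the remaining two cases, \eqref{eq:K} holds and $\ell\leqslant1$.

\textup{(i)} For $m=2$ and $z=2$, we have $\ell=1$ if and only if $f$ is reducible over~$\C$.

\textup{(ii)} For $m=3$ and $z=8$, we have $\ell=1$ if and only if the components of $\Gamma$ have parameterizations $\xi(t)$, with nonzero solutions $a(t)$ of $Q(\xi(t))a(t)=0$, of one of the following two types, where the coefficients are constant complex vectors.
Either $\Gamma$ is irreducible and
\begin{equation}\label{eq:cusp}
\xi=\gamma_3t^3+\gamma_1t+\gamma_0+\gamma_{-1}t^{-1}+\gamma_{-3}t^{-3},\qquad a=e_2t^2+e_0+e_{-2}t^{-2},
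\end{equation}
or $\Gamma$ consists of three conics, on which
\begin{equation}\label{eq:tac}
\begin{aligned}
&\xi=\gamma_+t+\gamma_0+\gamma_-t^{-1},&&a=e_+t+e_0+e_-t^{-1};\\
&\xi=\gamma_+t+\gamma_0+\gamma_-'t^{-1},&&a=e_+t+e_0;\\
&\xi=\gamma_+'t+\gamma_0+\gamma_-t^{-1},&&a=e_0+e_-t^{-1}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:n0}, $\Gamma$ is reduced.
The function field of each component of the cone $f=0$ is algebraic over the field generated by any two independent linear forms. This gives~\eqref{eq:K}.

An element $\delta\in\dd$ and its lift generate a one-parameter group of automorphisms of $(X,\OO(1),F)$, which acts on each~$Y_i$.
If $Y_i$ has positive genus, this action is trivial, since it preserves an ample line bundle.
When the action on $Y_i$ is trivial, $\delta$ is a multiple of $\varepsilon$ on that component.
A quartic component has genus one or three, since its singular points come in conjugate pairs.

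We also use that $F$ is invertible wherever $X$ has planar singularities, cf.~\cite{Bass}.
Indeed, fractional ideals of a Gorenstein curve are reflexive, and $(\OO_X:F(\OO_X:F))=(F:F)=\OO_X$ gives $F(\OO_X:F)=\OO_X$.

\smallskip\noindent\textbf{Size two.}
For an irreducible quartic we get $\ell=0$.
For two conjugate conics, Lemma~\ref{lem:k}(iii) shows that $X$ is obtained by gluing them along a scheme of length two.
This scheme is real and has no real point, so $X$ has two nodes.
An infinitesimal automorphism of $(X,\OO(1))$ is determined by its weights on the fibers at the nodes, so $\dim\dd\leqslant2$.
Conversely, any two weights define actions on both components that agree at the nodes.
Since $F$ has degree one on each component, halving the weights defines an action on~$F$.
Hence $\ell=1$.

\smallskip\noindent\textbf{A quartic and a conic.}
Modulo $\varepsilon$, the derivation vanishes on the quartic.
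Then $\delta R_1\subset H^0(K(1))$, where $K$ is the bundle of Lemma~\ref{lem:k}(iii) on the conic.
Since $\deg K(1)=-2$, we get $\ell=0$.

\smallskip\noindent\textbf{An irreducible sextic.}
Let $\ell>0$.
Then the normalization is $\PP^1$ with the real structure $t\mapsto-1/\bar t$, and $\dd/\R\varepsilon$ embeds in the algebra $\mathfrak{so}(3)$ of its real vector fields.
We may assume that the image contains $it\p_t$.
Identify the sections of the bundles of degrees six and four with Laurent polynomials with exponents in $[-3,3]$ and $[-2,2]$.
The subspaces $R_1\otimes\C$ and $M_0\otimes\C$ are invariant, real and free of base points.
They are thus spanned by monomials, and their sets of exponents are symmetric and contain the extreme values.

So the exponents of $M_0$ are $0,\pm2$, and those of $R_1$ are $0,\pm1,\pm3$ or $0,\pm2,\pm3$.
The second choice gives $\dim R_1M_0=11>\dim M_1$.
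This proves~\eqref{eq:cusp}.
Moreover $\ell=1$, since $M_0$ is a proper subspace of an irreducible representation of $\mathfrak{so}(3)$.

\smallskip\noindent\textbf{Three conics.}
Let $\Gamma_0$ be the real conic and let $\Gamma_\pm$ be the conjugate ones.
The sheaf $\OO_X$ has Euler characteristic $-9+8=-1$, and so do $K_+$ and~$K_-$.
Hence $\OO_X/(K_+\oplus K_-)$ has Euler characteristic one.
It surjects onto $\OO_{\Gamma_0}$ with finite kernel, so it equals $\OO_{\Gamma_0}$.
Thus $X$ is obtained by gluing $\Gamma_\pm$ to $\Gamma_0$ along conjugate divisors $\Delta_\pm$ of degree two.
The ideal of $\Delta_+\cup\Delta_-$ on $\Gamma_0$ is $K_0$, of degree $-4$, so these divisors are disjoint.
Therefore $X$ has only nodes or tacnodes, and $F$ is invertible.

Suppose that $\delta$ acts trivially on~$\Gamma_0$.
Modulo $\varepsilon$ we then have $\delta R_1\subset H^0(K_+(1))\oplus H^0(K_-(1))$, so $\delta$ has rank at most one on $H^0(\Gamma_\pm,\OO(1))$.
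Nonzero elements of $\mathfrak{gl}(2,\C)$ have rank at least two on binary quadratic forms. Hence $\delta=0$.

Thus $\dd/\R\varepsilon$ embeds in the vector fields on $\Gamma_0$ that vanish at the points of~$\Delta_\pm$.
It follows that $\ell\leqslant1$, and that for $\ell=1$ each $\Delta_\pm$ is a double point.
Choose $t$ on $\Gamma_0$ so that $\Delta_+$ is at $t=\infty$ and $\Delta_-$ is at $t=0$.
Normalize $\delta$ and $\hat\delta$ to act as $it\p_t$ on the sections $t,1,t^{-1}$ of both $\OO(1)$ and~$F$.
The action on $\Gamma_+$ agrees with this action on~$\Delta_+$.
So $\Gamma_+$ has a coordinate $t$ in which the sections of $\OO(1)$ and $F$ are spanned by $t,1,t^{-1}$ and by $t,1$, and the gluing identifies the coefficients of $t$ and~$1$.
The same holds for $\Gamma_-$ with $t$ replaced by $t^{-1}$.
This proves~\eqref{eq:tac}.

\smallskip\noindent\textbf{Sufficiency.}
The substitution $v\mapsto v(\xi(t))a(t)$, made on every component, is injective on $M_n\otimes\C$, which has dimension $6n+3$.
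For~\eqref{eq:cusp} its image lies in the span of the $t^j$ with $|j|\leqslant3n$ or $|j|=3n+2$.
For~\eqref{eq:tac} it lies in the space of triples of Laurent polynomials with exponents in $[-n-1,n+1]$, $[-n,n+1]$ and $[-n-1,n]$, where the first shares its two top coefficients with the second and its two bottom coefficients with the third.
Both target spaces have dimension $6n+3$, so the substitution is bijective.
Hence $t\p_t$ acts on $M\otimes\C$, and its commutators with the $\xi_i$ are endomorphisms.
It defines an element of $\dd\otimes\C$ independent of~$\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:c2}
For a regular symbol, $\cc_\nu=0$ for all $\nu\geqslant2$.
\end{lemma}

\begin{proof}
Let $P\in\cc_2$.
For $v\in S_1$, let $\delta_v\in\dd$ correspond to $[v(\p),P]$.
Then $\delta_vv'=\delta_{v'}v$.
Since $\dim\dd\leqslant2$, we have $\delta_{v_0}=0$ for some $v_0\ne0$, and every $\delta_v$ annihilates~$v_0$.
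The span of the $\delta_v$ does not contain $\varepsilon$ and so has dimension at most one.
Hence $\delta_v=0$ for all $v$ in a plane, and every $\delta_v$ annihilates this plane.
By~\eqref{eq:K} all $\delta_v$ vanish, so $P=0$.
Now apply~\eqref{eq:prol}.
\end{proof}

\section{Ellipsoidal materials}\label{sec:ell}

The sign of $Q$ does not affect the determining equations, so let $Q=g\one+\xi\xi^\T$ as in~\eqref{eq:ell}.
Put $G=\diag(g_1,g_2,g_3)$, $H=G+\one$ and $h_i=g_i+1$.
For $b\in\R^3$ define
\begin{equation}\label{eq:Ab}
\Sigma_b=b(H\xi)^\T+(H\xi)b^\T-(b\cdot\xi)H,\qquad A_b=\Sigma_b-\xi b^\T.
\end{equation}
Since $\Sigma_b\xi=(g+|\xi|^2)b$, we have $A_b^\T\xi=gb$ and $QA_b=g\Sigma_b$. Hence $A_b\in\cc_0$.
The isotropic case of the next statement is due to Olver~\cite{Olver2}.

\begin{proposition}\label{pro:ell}
The space $\cc_0$ is spanned by the $\xi_i\one$ and the $A_b$, and $n_0=6$.
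We have $n_1=1$, $2$ or $7$ according as the $g_i$ take three, two or one distinct values.
Also $\cc_\nu=0$ for $\nu\geqslant2$.
\end{proposition}

\begin{proof}
The equation~\eqref{eq:c0} reads $g(A-A^\T)=(A^\T\xi)\xi^\T-\xi(A^\T\xi)^\T$.
So $A^\T\xi$ is parallel to $\xi$ on the conic $g=0$, and $A^\T\xi=l\xi+gb$ with $l$ linear and $b$ constant.
After subtracting $l\one+A_b$, we obtain a symmetric matrix of linear forms that annihilates $\xi$, and such a matrix is zero.

In~\eqref{eq:c1} we can thus take $A_i=(D\xi)_i\one+A_{b_i}$, where the $b_i$ are the columns of a matrix~$E$.
Put $T=B^\T-D-\frac12(\tr D)\one$.
Contracting~\eqref{eq:c1} twice with $w\in\R^3$ gives
\begin{equation}\label{eq:ellc1}
\begin{aligned}
&(\xi\cdot GD\xi)|w|^2+2(w\cdot EG\xi)(w\cdot H\xi)-(\xi\cdot EG\xi)(w\cdot Hw)+g(\xi)c(w)=(w\cdot\xi)(w\cdot T\xi),\\
&c(w)=w\cdot\big(EH-\tfrac12(\tr E)H-T-D\big)w.
\end{aligned}
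\end{equation}
There is no summation convention in the rest of the proof.

The coefficient of $w_i^2\xi_i^2$ gives $T_{ii}=g_i(2E_{ii}-\frac12\tr E)$.
The coefficient of $w_iw_j\xi_i\xi_j$, $i\ne j$, gives $2(E_{ii}g_ih_j+E_{jj}g_jh_i)=T_{ii}+T_{jj}$.
Together these imply $E_{ii}=-\tr E/(4g_i)$.
Since $\sum_i1/g_i>-3$, we obtain $\tr E=0$ and $E_{ii}=T_{ii}=0$.

Put $\alpha=(EG)_{12}$ and $\beta=(EG)_{21}$.
The coefficient of $w_1w_2\xi_3^2$ shows that $c(w)$ has no term $w_1w_2$.
The coefficients of $w_1w_3\xi_2\xi_3$ and $w_1w_2\xi_2^2$ then give $T_{12}=2\alpha h_3=2\alpha h_2$.
Those of $w_3^2\xi_1\xi_2$ and $w_1^2\xi_1\xi_2$ give $(\alpha-\beta)(h_1-h_3)=0$.
Interchanging the indices $1$ and $2$ as well, we have
\[
\alpha(h_2-h_3)=\beta(h_1-h_3)=(\alpha-\beta)(h_1-h_3)=(\alpha-\beta)(h_2-h_3)=0.
\]
If $G$ is not scalar, then $\alpha=\beta=0$, and permuting the indices gives $E=0$.
If $G$ is scalar, the diagonal of $E$ vanishes in every orthonormal basis, so $E$ is skew-symmetric.
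Every such $E$ occurs, with $D=0$ and $T=2g_1h_1E$.

For $E=0$ we have $T=0$, and~\eqref{eq:ellc1} becomes $(\xi\cdot GD\xi)|w|^2=g(\xi)(w\cdot Dw)$.
This says that $D$ is a scalar matrix plus a skew-symmetric matrix commuting with~$G$.
The values of $n_1$ follow.

If $G$ is not scalar, then $n_1\leqslant2$ and each nonzero $D$ has rank at least two, so the proof of Lemma~\ref{lem:c2} applies.
Let $G$ be scalar, and let $P\in\cc_2$ have the principal symbol $(\varphi(x)\cdot\xi)\one+A_{b(x)}$.
The first derivatives of the quadratic field $b$ are infinitesimal rotations, so $b=0$.
The first derivatives of $\varphi$ are linear conformal fields, so $\varphi=2(e\cdot x)x-|x|^2e$ for some $e\in\R^3$.
The condition $T=0$ for the commutators $[\p_j,P]$ gives
$Pu=(\varphi\cdot\nabla)u-(u\cdot\nabla)\varphi+\frac12(\operatorname{div}\varphi)u$.
For the solution $u=x$ we get $Pu=(e\cdot x)x+|x|^2e$ and $0=Q(\p)Pu=(8g_1+6)e$.
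As $g_1\ne-3/4$, we conclude that $P=0$.
\end{proof}

\section{Classification}\label{sec:class}

We can now state the main result.

\begin{theorem}\label{thm:main}
Every strongly elliptic system~\eqref{eq:system} is equivalent to one from a case of Table~\ref{tab:main}.
Modulo trivial laws, its space of first-order conservation laws is the direct sum of the Betti reciprocity relations and the spaces $\cc_0$, $\cc_1$ and $\cc_2$, whose dimensions are given in the table.
\end{theorem}

\begin{table}[!ht]
\centering\small
\caption{First-order conservation laws of the systems~\eqref{eq:system}.}\label{tab:main}
\vspace{1ex}\def\arraystretch{1.3}
\begin{tabular}{|r|l|c|c|c|l|}
\hline
no.&$Q$&$n_0$&$n_1$&$n_2$&$\ell=1$ if and only if\\
\hline
1&regular, not in Case 2 or 3&3&$1+\ell$&0&$Q$ is axially symmetric\\
2&regular, $z=6$, $Z$ lies on a conic&4&$1+\ell$&0&\eqref{eq:nf4} holds\\
3&regular, $z=8$&5&$1+\ell$&0&\eqref{eq:cusp} or \eqref{eq:tac} holds\\
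4&ellipsoidal, the $g_i$ not all equal&6&$1+\ell$&0&two of the $g_i$ are equal\\
5&ellipsoidal, $g_1=g_2=g_3$&6&7&0&\\
\hline
6&$\diag(Q',q)$, not in Case 7 or 8&6&$5+\ell$&3&$Q'$ is axially symmetric\\
7&$\diag(Q',q)$, $q$ divides $\det Q'$&7&$5+\ell$&3&$Q'$ is axially symmetric\\
8&$\diag(Q',q)$, $Q'=0$ at a point of $\PP^2(\C)$&7&$5+\ell$&3&$\det Q'$ is reducible over $\C$\\
\hline
9&$\diag(q_1,q_2,q_3)$&9&12&9&\\
10&$\diag(q_1,q_1,q_2)$&12&17&12&\\
11&$\diag(q_1,q_1,q_1)$&18&27&18&\\
\hline
\end{tabular}

\vspace{1ex}\parbox{150mm}{\footnotesize
Here $\ell\in\{0,1\}$, $Q'$ is a symbol of size two that does not split, $q$ and the $q_i$ are positive quadratic forms, and the $q_i$ are pairwise nonproportional.}
\end{table}

\begin{proof}
Proposition~\ref{pro:linear} reduces the problem to the spaces~$\cc_\nu$.

\smallskip\noindent\textbf{Symbols that do not split.}
By Lemma~\ref{lem:degenerate}, $Q$ is regular or ellipsoidal.
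Proposition~\ref{pro:n0} and Lemmas~\ref{lem:L3}--\ref{lem:c2} give Cases~1--3, and Proposition~\ref{pro:ell} gives Cases~4 and~5.

\smallskip\noindent\textbf{Diagonal symbols.}
We make proportional diagonal entries equal.
The identity~\eqref{eq:P} separates into $Q_{aa}(\p)P_{ab}+P_{ba}^\dagger Q_{bb}(\p)=0$ for each pair $(a,b)$.
If $Q_{aa}$ and $Q_{bb}$ are not proportional, they are coprime, and comparison of principal symbols gives $P_{ab}=P_{ba}=0$.

Otherwise we may take both to be $|\xi|^2$.
Then $P_{ab}$ is a first-order symmetry operator of the Laplace equation.
It is classical~\cite{Miller} that these operators are the sums of a constant and an operator $K=\varphi\cdot\nabla+\frac16\operatorname{div}\varphi$, where $\varphi$ is a conformal vector field, and that $\Delta K+K^\dagger\Delta=0$.
The conformal fields of degrees $0,1,2$ form spaces of dimensions $3,4,3$.
For $a=b$ the constant must vanish.
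For $a\ne b$ it is arbitrary, and $P_{ba}$ is determined by~$P_{ab}$.
So each diagonal entry contributes $(3,4,3)$ to $(n_0,n_1,n_2)$, and each pair of equal entries contributes $(3,5,3)$.
This gives Cases~9--11.

\smallskip\noindent\textbf{The symbols $\diag(Q',q)$.}
By Lemma~\ref{lem:degenerate}, $Q'$ is regular.
The block-diagonal and off-diagonal parts of $P$ satisfy~\eqref{eq:P} separately.
The block $q$ contributes $(3,4,3)$.
By Sections~\ref{sec:J} and~\ref{sec:L}, the block $Q'$ contributes $(4,1+\ell,0)$ if it vanishes at a point of $\PP^2(\C)$, and $(3,1+\ell,0)$ otherwise.

An off-diagonal element of $\cc_0$ has blocks $a$ and $r^\T$, where $a$ and $r$ are linear vectors with $Q'a=qr$.
If $a\ne0$, then $q$ divides $\det Q'$.
Conversely, let $q$ divide $\det Q'$.
Then $Q'$ vanishes nowhere by Proposition~\ref{pro:n0}, and the polarization map of the conic $q=0$ has degree two by~\eqref{eq:pullback}.
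Hence a nonzero $a$ exists and is unique up to a factor.

For an off-diagonal element of $\cc_1$, the equation~\eqref{eq:c1} reads $\beta_i(qr)_{,i}=Q'b+qb'$ with constant vectors $\beta$, $b$ and~$b'$.
If $a\neq0$, multiplication by $a^\T$ shows that $q$ divides $(\beta_iq_{,i})(a\cdot r)$.
The quadratic form $a\cdot r=a^\T Q'a/q$ is nonzero and has a real zero, since $a$ has one. So it is coprime to~$q$, and $\beta=0$.
Thus the left-hand side of the equation always vanishes.
Since $Q'$ does not split, $b=b'=0$.
As in~\eqref{eq:prol}, there are then no off-diagonal elements of $\cc_\nu$ for $\nu\geqslant2$.
This gives Cases~6--8.
\end{proof}

\begin{corollary}
A system~\eqref{eq:system} has laws of conformal type, that is, $\cc_2\ne0$, if and only if $Q$ splits.
If $Q$ does not split and is not equivalent to an isotropic symbol, there are at most eight independent first-order laws besides Betti reciprocity.
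\end{corollary}

\section{Particular materials}\label{sec:examples}

We now use Voigt notation for the elastic moduli.

\begin{corollary}\label{cor:cubic}
The Betti reciprocity relations, the three $J$-integrals and the $M$-integral span all first-order conservation laws for the following strongly elliptic materials:

\textup{(i)} every cubic crystal with $(c_{11}-c_{12}-2c_{44})(c_{12}+c_{44})(c_{11}+c_{12})\ne0$;

\textup{(ii)} every material outside a proper algebraic subset of any linear space of elasticity tensors that contains the cubic ones, such as the tetragonal, orthotropic, monoclinic or triclinic space.
\end{corollary}

\begin{proof}
Put $\alpha=c_{11}-c_{12}-2c_{44}$ and $\beta=c_{12}+c_{44}$.
Then $Q=c_{44}|\xi|^2\one+\beta\xi\xi^\T+\alpha\diag(\xi_1^2,\xi_2^2,\xi_3^2)$.
Let $\xi\in Z$.
If $\xi_1\xi_2\xi_3\ne0$, the nonprincipal minors give $\xi_1^2=\xi_2^2=\xi_3^2$, which is a real point.
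A point with two zero coordinates is also real.
If, say, only $\xi_3$ vanishes, then $Q_{33}=0$ and $\xi=(1,\pm i,0)$.
The leading principal minor of size two there is $-\alpha(c_{11}+c_{12})\ne0$.
So $Z$ is empty.

It follows that $Q$ does not split, since the determinants of two blocks would have a common zero in~$Z$.
Thus $Q$ belongs to Case~1.
If $\ell=1$, the unique axis of symmetry would be preserved by all rotations of the cube, which is impossible.
This proves~(i).
For~(ii), note that $n_0$ and $n_1$ are dimensions of kernels of matrices depending linearly on the moduli.
They take their minimal values $3$ and $1$ on a Zariski open set, which is nonempty by~(i).
\end{proof}

\begin{example}
The tetragonal material with $c_{11}=9$, $c_{33}=8$, $c_{12}=1$, $c_{13}=0$, $c_{44}=4$ and $c_{66}=3$ has positive definite strain energy.
The matrix
\[
A=\begin{pmatrix}7\xi_1&3\xi_2&4\xi_3\\\xi_2&\xi_1&0\\2\xi_3&0&0\end{pmatrix}
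\]
and its image under the interchange of the indices $1$ and $2$ satisfy~\eqref{eq:c0}.
Only scalar constant matrices $B$ make $QB$ symmetric, and $Z$ misses the line $\xi_3=0$, so $Q$ is regular.
The material therefore belongs to Case~3 and has exactly five integrals of $J$-type.
\end{example}

\begin{example}
The orthotropic material with $c_{11}=1$, $c_{22}=4$, $c_{33}=2$, $c_{12}=0$, $c_{13}=c_{23}=-1$ and $c_{44}=c_{55}=c_{66}=1$ has positive definite strain energy and belongs to Case~8.
For its block $Q'$, a solution of~\eqref{eq:c1} is
\[
A_1=\begin{pmatrix}3\xi_2&\xi_1\\\xi_1&6\xi_2\end{pmatrix},\quad A_2=-2\xi_1\one,\quad A_3=0,\quad B=\begin{pmatrix}0&-1\\2&0\end{pmatrix}.
\]
Since $A_1$ is not scalar, this integral of $L$-type comes from no point symmetry.
\end{example}

\begin{example}
Such integrals also occur for strongly elliptic symbols with irreducible sextic.
Put $\rho=\xi_1^2+\xi_2^2$, $q=\xi_3^2+(h^2+2)\rho$ and $\sigma=\xi_1^2-\xi_2^2+2\xi_1\xi_3$.
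For large real $h$, the matrix
\[
Q=\begin{pmatrix}
q+\sigma&2\xi_2(\xi_1+\xi_3)&-2\rho-4\xi_1\xi_3\\
2\xi_2(\xi_1+\xi_3)&q-\sigma&-4\xi_2\xi_3\\
-2\rho-4\xi_1\xi_3&-4\xi_2\xi_3&2q
\end{pmatrix}
\]
is positive definite for real $\xi\neq0$.
It annihilates $a=(t^2+t^{-2},\,i(t^2-t^{-2}),\,1)^\T$ along the curve
$\xi=(t^3-t^{-3},\,i(t^3+t^{-3}),\,2(t-t^{-1}+h))$, which is a birationally parameterized sextic.
By the last step of the proof of Lemma~\ref{lem:L5}, multiplications by $t^{\pm1}$ belong to $R_1\otimes\C$.
Hence this is Case~3 with $\ell=1$.
\end{example}

\section{Conclusion}

Theorem~\ref{thm:main} classifies the first-order conservation laws of three-dimensional homogeneous linear elastostatics under the sole assumption of strong ellipticity.
No canonical form for a general elasticity tensor was needed.
Strong ellipticity was used in two ways.
The absence of real points on the characteristic curve gave the parity restrictions, and the definiteness of the acoustic tensor excluded polarization maps of small degree.
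Together they gave the bound $z\leqslant8$, which keeps the list short.

We have not classified laws of higher order.
Those with linear characteristics correspond to differential operators of higher order on the module~$M$, so the same setting applies to them.
It would also be natural to treat anisotropic elastodynamics, where the characteristic curve is replaced by the slowness surface.

\begin{thebibliography}{99}\footnotesize\setlength{\itemsep}{0.2ex}

\bibitem{Bass} Bass H., On the ubiquity of Gorenstein rings, {\it Math. Z.} {\bf 82} (1963), 8--28.

\bibitem{Beauville} Beauville A., Determinantal hypersurfaces, {\it Michigan Math. J.} {\bf 48} (2000), 39--64.

\bibitem{BH} Bruns W. and Herzog J., {\it Cohen--Macaulay rings}, Cambridge University Press, Cambridge, 1993.

\bibitem{BK} Br\"user C. and Kummer M., (Positive) quadratic determinantal representations of quartic curves and the Robinson polynomial, arXiv:2412.02319.

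\bibitem{Eshelby} Eshelby J.D., The continuum theory of lattice defects, in {\it Solid State Physics}, vol.~3, Academic Press, New York, 1956, pp.~79--144.

\bibitem{GT} Grabovsky Y. and Truskinovsky L., Clapeyron-type theorems in nonlinear elasticity, arXiv:2606.08818.

\bibitem{Hatfield96} Hatfield G.A., Conservation laws and canonical forms in the Stroh formalism of anisotropic elasticity, {\it Quart. Appl. Math.} {\bf 54} (1996), 739--758.

\bibitem{Hatfield97} Hatfield G.A., Conservation laws in transversely isotropic linear elastic materials, {\it Proc. R. Soc. Lond. A} {\bf 453} (1997), 1005--1017.

\bibitem{HO} Hatfield G. and Olver P.J., Canonical forms and conservation laws in linear elastostatics, {\it Arch. Mech.} {\bf 50} (1998), 389--404.

\bibitem{KU} Kleiman S. and Ulrich B., Gorenstein algebras, symmetric matrices, self-linked ideals, and symbolic powers, {\it Trans. Amer. Math. Soc.} {\bf 349} (1997), 4973--5000.

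\bibitem{KS} Knowles J.K. and Sternberg E., On a class of conservation laws in linearized and finite elastostatics, {\it Arch. Rational Mech. Anal.} {\bf 44} (1972), 187--211.

\bibitem{Miller} Miller W., Jr., {\it Symmetry and separation of variables}, Addison-Wesley, Reading, MA, 1977.

\bibitem{Olver1} Olver P.J., Conservation laws in elasticity. I. General results, {\it Arch. Rational Mech. Anal.} {\bf 85} (1984), 111--129.

\bibitem{Olver2} Olver P.J., Conservation laws in elasticity. II. Linear homogeneous isotropic elastostatics, {\it Arch. Rational Mech. Anal.} {\bf 85} (1984), 131--160; errata, {\bf 102} (1988), 385--387.

\bibitem{Olver3} Olver P.J., Conservation laws in elasticity. III. Planar linear anisotropic elastostatics, {\it Arch. Rational Mech. Anal.} {\bf 102} (1988), 167--181.

\bibitem{OlverBook} Olver P.J., {\it Applications of Lie groups to differential equations}, 2nd ed., Springer, New York, 1993.

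\bibitem{OBP} Opanasenko S., Bihlo A. and Popovych R.O., Group analysis of general Burgers--Korteweg--de Vries equations, {\it J. Math. Phys.} {\bf 58} (2017), 081511.

\bibitem{Rice} Rice J.R., A path independent integral and the approximate analysis of strain concentration by notches and cracks, {\it J. Appl. Mech.} {\bf 35} (1968), 379--386.

\bibitem{Robinson} Robinson E.A., {\it Conservation laws in three dimensional elasticity}, Master's thesis, University of Tennessee, 1994.

\end{thebibliography}

\end{document}
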